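# Stanley's theorems for mixed Ehrhart polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the lower bound for mixed $h^*$-vectors proposed by Haase, Juhnke-Kubitzke, Sanyal and Theobald, apart from trivial exceptions. For full-dimensional polytopes, we show that the mixed $h^*$-vector is monotone under inclusion. For two or more such polytopes, a single interior lattice point in one of them makes it nonnegative. For $k$ polytopes of arbitrary dimensions whose sum has dimension $d$, the mixed $h^*$-polynomial is nonnegative and real-rooted after dilation by any $r\ge d-k+2$. This threshold is optimal whenever $d-k$ is odd.

## 1. Introduction

Let $\mathbf P=(P_1,\dots,P_k)$ be lattice polytopes in $\mathbb R^d$ whose Minkowski sum has dimension $d$. Write $P_J=\sum_{j\in J}P_j$. The mixed Ehrhart polynomial and mixed $h^*$-polynomial of [HJST] are defined by

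$$\mathrm{ME}_{\mathbf P}(n)=\sum_{J\subseteq[k]}(-1)^{k-|J|}\,|nP_J\cap\mathbb Z^d|,\qquad 
\sum_{n\ge0}\mathrm{ME}_{\mathbf P}(n)z^n=\frac{\sum_{i=0}^d h_i^*(\mathbf P)z^i}{(1-z)^{d+1}}.$$

These vanish for $k>d$, so **we assume $1\le k\le d$ throughout**. We always have $h_0^*(\mathbf P)=0$, and $h_1^*(\mathbf P)$ is Bihan's discrete mixed volume $\mathrm{DMV}(\mathbf P)$.

Stanley proved that ordinary $h^*$-vectors are nonnegative and monotone [S1, S2]. Mixed $h^*$-vectors can have negative entries. The open question in [HJST, §4] asks what replaces Stanley's nonnegativity theorem:

1. Is $h_i^*(\mathbf P)\ge(-1)^{k+i}\binom di$ for full-dimensional polytopes?
2. When is $h^*(\mathbf P)$ nonnegative? The authors suggest that sufficiently many interior points might be enough.
3. What can be said for polytopes of arbitrary dimension?

### Previous results

The following are the best results I know. References are from memory, as I could not search the literature.

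* The case $k=1$ of (1) is Stanley's theorem. The case $i=d$ follows from Khovanskii's genus formula [K].
* The entry $h_1^*$ is nonnegative (Bihan [Bi]) and monotone, with a known criterion for positivity (Jochemko–Sanyal [JS]).
* For full-dimensional polytopes, $h^*_{r\mathbf P}(z)$ is nonnegative and real-rooted for $r\ge R(\mathbf P)$, with no explicit bound on $R(\mathbf P)$ [HJST].
* For ordinary $h^*$-polynomials, Beck and Stapledon [BS] gave a threshold for real-rootedness depending only on $d$, and Jochemko [J] gave a linear one. These results assume that the initial $h^*$-vector is nonnegative, so they do not apply here.

### New results

**Theorem A (lower bound).** *If every $P_j$ has dimension $d$, then*
$$h_i^*(\mathbf P)\ \ge\ (-1)^{k+i}\binom di\qquad\text{for }1\le i\le d,\quad (k,i)\ne(d,1).$$
*Moreover, $h_i^*(\mathbf P)>0$ for $1\le i\le k$.*

In terms of ordinary $h^*$-vectors, the inequality says
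$$\sum_{\emptyset\ne J\subseteq[k]}(-1)^{k-|J|}h_i^*(P_J)\ge0.$$
The exclusions are necessary: $h_0^*=0$, and for $k=d$ the entry $h_1^*$ is the normalized mixed volume, which can be $1$. Copies of a unimodular simplex give equality whenever $(d+1-i)k\le d$ [HJST].

**Theorem B (one interior point suffices).** *Let $k\ge2$ and let every $P_j$ have dimension $d$. If some $P_j$ has an interior lattice point, then all entries of $h^*(\mathbf P)$ are nonnegative. More precisely,*
$$h_i^*(\mathbf P)\ge\bigl(1+(-1)^{k+i}\bigr)\binom di\qquad(k<i\le d).$$

**Theorem C (monotonicity).** *If $P_1\subseteq P_1'$ are $d$-dimensional and $P_2,\dots,P_k$ are arbitrary, then, entry by entry,*
$$h^*(P_1,P_2,\dots,P_k)\le h^*(P_1',P_2,\dots,P_k).$$

**Theorem D (arbitrary dimensions).** *For every $\mathbf P$ and every integer $r\ge d-k+2$, the polynomial $h^*_{r\mathbf P}(z)$ has nonnegative coefficients and is real-rooted or zero. In particular, its coefficients are log-concave and unimodal. If $d-k$ is odd, the assertion is false for each $r$ with $1\le r\le d-k+1$.*

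We also obtain a quantitative form of Bihan's theorem.

**Proposition E.** *For every $\mathbf P$,*
$$\mathrm{DMV}(\mathbf P)\ge\#\Bigl\{\mathbf s\in\mathbb Z_{\ge1}^k:\ \sum_{j\in J}s_j\le\dim P_J\text{ for all }J\subseteq[k]\Bigr\}.$$

For full-dimensional polytopes this bound is $\binom dk$, and copies of a unimodular simplex attain it.

### Method

We use half-open decompositions of mixed subdivisions, as in [JS], together with the box points of Betke–McMullen and the line shellings of Bruggesser–Mani. The new idea is to use $k$ different shellings of one triangulation, each adapted to one summand. We split the mixed $h^*$-polynomial into $k$ parts and evaluate each part in its own shelling. All negative contributions then form one alternating sum, which we bound by a Morse inequality.

## 2. Decompositions adapted to a summand

### Binomial polynomials

For integers $p\ge0$ and $a$, let $B_{p,a}(n)=\binom{n+p-a}{p}$, regarded as a polynomial in $n$. Then
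$$B_{p,a}(n-1)=B_{p,a+1}(n),\qquad B_{p,a}(n)-B_{p,a}(n-1)=B_{p-1,a}(n)\quad(p\ge1).$$
For $0\le a\le p$, its generating function is $z^a/(1-z)^{p+1}$. Put $\widetilde B_{p,a}=B_{p,a}-B_{p,a}(0)$. This equals $B_{p,a}$ when $1\le a\le p$.

Let $\mathcal H_p$ be the cone of nonnegative combinations of $B_{p,1},\dots,B_{p,p}$.

**Lemma 1.** *If $0\le a\le p+1$ and $1\le b\le m$, then*
$$B_{p,a}B_{m,b}=\sum_i\binom{p-a+b}{i-a}\binom{m-b+a}{i-b}B_{p+m,i}.\tag{1}$$
*In particular, $B_{p,a}\mathcal H_m\subseteq\mathcal H_{p+m}$.*

*Proof.* This is the Pfaff–Saalschütz identity [GKP, (5.28)]. Both upper entries are nonnegative, and nonzero terms have $b\le i\le p+b$. ∎

### The Cayley cone

Let
$$V_j=(P_j\cap\mathbb Z^d)\times\{\mathbf e_j\}\subset\mathbb Z^{d+k},\qquad V=\bigcup_jV_j,\qquad C=\operatorname{cone}(V).$$
The cone $C$ is full-dimensional. Its slice over $\mathbf n\in\mathbb Z_{\ge0}^k$ is $\sum n_jP_j$. Let $E(\mathbf n)$ count the lattice points in that slice.

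Fix a regular triangulation $K$ of $C$, given by generic heights on $V$. We regard faces as subsets of $V$ and write $F_j=F\cap V_j$. A face is *interior* if its cone meets $\operatorname{int}C$. Each facet $\sigma$ is a basis of $\mathbb R^{d+k}$, so the numbers $d_j=|\sigma_j|-1$ are nonnegative and sum to $d$. Call $\sigma$ *mixed* if all $d_j\ge1$.

A regular triangulation of a spanning subset of $V$ extends to one of $V$: give the remaining points large generic heights.

Choose $\xi\in\operatorname{int}C$ generic, meaning that its coordinates in every basis $\sigma$ are nonzero. Let $R=R(\sigma)\subseteq\sigma$ be the set where these coordinates are negative. The coordinates on $\sigma_j$ have positive sum, so $R_j\ne\sigma_j$.

**Lemma 2.** *The facets can be ordered so that:*

1. *the intervals $[R(\sigma),\sigma]$ partition $K$, assigning each face to the first facet containing it;*
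2. *the intervals $[\sigma\setminus R(\sigma),\sigma]$ partition the interior faces, assigning each to the last facet containing it.*

*Proof.* Write the convex function inducing $K$ as $\max_\sigma\omega_\sigma$, with $\omega_\sigma$ linear. Order the facets by decreasing $\omega_\sigma(\xi)$.

Take $x$ in the relative interior of $\operatorname{cone}(F)$ and a small $\varepsilon>0$. The point $x+\varepsilon\xi$ lies in a unique maximal cone, characterized by $R(\sigma)\subseteq F\subseteq\sigma$. This facet maximizes $\omega_\sigma(\xi)$ among those containing $F$. For (2), apply the same argument to $x-\varepsilon\xi$, which lies in $C$ exactly when $F$ is interior. ∎

Call $\xi$ **$j$-adapted** if $R(\sigma)_l\ne\emptyset$ for every facet $\sigma$ and every $l\ne j$ with $d_l\ge1$.

**Lemma 3.** *For $y\in P_j$ outside a certain finite union of hyperplanes of $\mathbb R^d$, every generic $\xi$ sufficiently close to $(y,\mathbf e_j)$ is $j$-adapted. Thus, if $\dim P_j=d$, there are $j$-adapted points arbitrarily close to any point of $P_j\times\{\mathbf e_j\}$.*

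*Proof.* Fix $\sigma$ and $l\ne j$ with $d_l\ge1$. The coordinates of $(y,\mathbf e_j)$ on $\sigma_l$ are affine functions of $y\in\mathbb R^d$, and they sum to zero. They are not all constant, because translating by the difference of two elements of $\sigma_l$ changes them. So for $y$ outside a hyperplane, one of them is negative. It remains negative nearby. ∎

### Counting lattice points

Every lattice point of $C$ is uniquely of the form $\sum\lambda_vv$, with $\lambda\ge0$ and $\operatorname{supp}\lambda\in K$. Its *class* $\beta$ is the vector of fractional parts of the $\lambda_v$. There are finitely many classes. Since $\sum\beta_vv$ is a lattice point, each sum $\sum_{v\in V_j}\beta_v$ is an integer.

Write $E=\sum_\beta E_\beta$, where $E_\beta$ counts the points of class $\beta$. Lemma 2(1) gives
$$E_\beta(\mathbf n)=\sum_{\sigma\supseteq\operatorname{supp}\beta}\ \prod_jB_{d_j,a_j}(n_j),\qquad a_j=\sum_{v\in V_j}\beta_v+|R_j\setminus\operatorname{supp}\beta|.\tag{2}$$
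Indeed, the points assigned to $\sigma$ have coordinates $\beta+\mathbf 1_{R\setminus\operatorname{supp}\beta}+\mu$ with $\mu\in\mathbb Z_{\ge0}^\sigma$. Because $R_j\ne\sigma_j$, we have $0\le a_j\le d_j$.

Inclusion–exclusion over setting variables to zero replaces each $B$ by $\widetilde B$. Hence
$$\mathrm{ME}_{\mathbf P}(n)=\sum_\beta M_\beta(n,\dots,n),\qquad 
M_\beta(\mathbf n)=\sum_{\substack{\sigma\supseteq\operatorname{supp}\beta\\ \sigma\text{ mixed}}}\ \prod_j\widetilde B_{d_j,a_j}(n_j).\tag{3}$$

**Each polynomial $M_\beta$ is independent of $\xi$**, although its expansion in (3) depends on $\xi$.

## 3. Monotonicity and the discrete mixed volume

**Proof of Theorem C.** Extend $K$ to a regular triangulation $K'$ for $(P_1',P_2,\dots,P_k)$. By Lemma 3, we can choose $\xi$ in the interior of the smaller cone that is $1$-adapted for $K'$.

The difference $E'-E$ is the sum of the terms of (2) belonging to facets of $K'$ outside $K$. All these terms are nonnegative on $\mathbb Z_{\ge0}^k$, and their sum vanishes at $n_1=0$. A term with $a_1=0$ would be positive at $(0,n,\dots,n)$ for large $n$. So every such term has $a_1\ge1$.

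By adaptedness, every new mixed term has all $a_j\ge1$. Lemma 1 shows that the difference of the mixed Ehrhart polynomials lies in $\mathcal H_d$. ∎

**Proof of Proposition E.** Every $M_\beta(\mathbf 1)$ is nonnegative, so it suffices to prove the bound for $M_0(\mathbf 1)$.

For $S\subseteq V_j$, let $U(S)\subseteq\mathbb R^{V_j}$ be the space of vectors supported on $S$ with coordinate sum zero. Put
$$W=\sum_\sigma U(\sigma_1)\otimes\dots\otimes U(\sigma_k).$$
Add the facets in the order of Lemma 2. For $v\in R(\sigma)$, the face $\sigma\setminus v$ lies in an earlier facet. So adding $\sigma$ raises the dimension by at most
$$\prod_j\dim\Bigl(U(\sigma_j)\Big/\sum_{v\in R_j}U(\sigma_j\setminus v)\Bigr).$$
Since $R_j\ne\sigma_j$, the $j$th factor is $d_j$, $1$ or $0$, according as $|R_j|$ is $0$, $1$ or at least $2$. This is $\widetilde B_{d_j,|R_j|}(1)$. Therefore $\dim W\le M_0(\mathbf 1)$.

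Now choose a generic ordered basis of each $\mathbb R^{V_j}$. For each $s\le d_j$, the space $U(\sigma_j)$ contains a vector whose first nonzero coordinate is the $s$th. Consequently, if $\mathbf 1\le\mathbf s\le(d_1,\dots,d_k)$ for some facet, then $W$ contains a tensor whose lexicographically first nonzero coordinate has index $\mathbf s$. These tensors are linearly independent.

Suppose $\mathbf s$ satisfies the inequalities in the proposition. By Rado's theorem on independent transversals, we can choose $s_j$ segments in $P_j$, for all $j$, with linearly independent directions. Extend them to a basis using $d_j\ge s_j$ segments of $P_j$. The corresponding mixed volume is positive, so the monomial $\prod n_j^{d_j}$ occurs in $E$. By (2), some facet has type $(d_1,\dots,d_k)$. This proves the bound. ∎

## 4. Proof of Theorem A

For $k=1$, the theorem follows from Stanley's theorem. Assume that $k\ge2$ and that all $P_j$ have dimension $d$.

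### Step 1. Nonzero classes contribute nonnegatively

Let $\beta\ne0$. Choose $j$ such that $\operatorname{supp}\beta$ meets $V_j$, and use a $j$-adapted $\xi$ in (3). Then $a_j\ge1$ by the choice of $j$, and all other $a_l\ge1$ by adaptedness. Thus $M_\beta(n,\dots,n)\in\mathcal H_d$.

### Step 2. Splitting the zero class

Define
$$L_j(n)=M_0(\underbrace{n,\dots,n}_{j},n-1,\dots,n-1)-M_0(\underbrace{n,\dots,n}_{j-1},n-1,\dots,n-1).$$
For a polynomial $f$, put $H[f]=(1-z)^d\sum_{n\ge1}f(n)z^n$. The $L_j$ telescope and $M_0(\mathbf 0)=0$. Together with Step 1, this gives the coefficientwise inequality
$$h^*_{\mathbf P}(z)\ \ge\ \sum_{j=1}^kH[L_j].\tag{4}$$

Compute each $L_j$ with its own $j$-adapted point. With $a_l=|R_l|$, we obtain
$$L_j=\sum_{\sigma\text{ mixed}}\Bigl(\prod_{l<j}B_{d_l,a_l}\Bigr)B_{d_j-1,a_j}\Bigl(\prod_{l>j}B_{d_l,a_l+1}\Bigr),\tag{5}$$
where $0\le a_j\le d_j$, and $1\le a_l\le d_l$ for $l\ne j$.

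If $j\ge2$, the first factor lies in $\mathcal H_{d_1}$, and Lemma 1 applies to each further factor. So every term lies in $\mathcal H_{d-1}$, and $H[L_j]\ge0$.

For $j=1$, fix a term and put $p=d_1-1$ and $m=d-d_1$. By Lemma 1,
$$\prod_{l\ge2}B_{d_l,a_l}=\sum_{b=1}^mf_bB_{m,b},\qquad f_b\ge0.$$
Evaluating at $-1$ shows that $f_m=1$ if $a_l=d_l$ for all $l\ge2$, and $f_m=0$ otherwise. The term equals $\sum_bf_bB_{p,a_1}B_{m,b+1}$. There are three cases.

* If $b<m$, then $B_{p,a_1}B_{m,b+1}\in\mathcal H_{d-1}$, so its image under $H$ is nonnegative.
* If $a_1\ge1$, the product equals $g(n-1)$ with $g=B_{p,a_1-1}B_{m,b}\in\mathcal H_{d-1}$. Its image is again nonnegative.
* If $b=m$ and $a_1=0$, the product is $g(n)=\binom{n+p}{p}\binom{n-1}{m}$.

In the last case,
$$H[g]=\sum_{i=m+1}^d(-1)^{i-1-m}\binom diz^i.$$
To see this, note that $g$ vanishes at $1,\dots,m$ and at $-1,\dots,-p$. The coefficients with $i\le m$ are therefore zero. For $i>m$, use $\sum_{s=0}^d(-1)^s\binom dsg(i-s)=0$ and $i-d\ge-p$. They show that the coefficient is $-(-1)^i\binom dig(0)$, and $g(0)=(-1)^m$.

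For a $1$-adapted $\xi$, call a facet *critical of index $m$* if
$$R_1=\emptyset,\qquad |R_l|=d_l\ge1\quad(l\ge2),\qquad d_2+\dots+d_k=m.$$
Let $c_m$ be the number of such facets. Those with $m<d$ are mixed. We have proved, for every regular $K$ and every $1$-adapted $\xi$, that
$$h_i^*(\mathbf P)\ \ge\ [z^i]H[L_k]+\binom di\sum_{m<i}(-1)^{i-1-m}c_m,\qquad H[L_k]\ge0.\tag{6}$$

### Step 3. A Morse inequality

Let $\mathcal C$ be the rational simplicial chain complex of $K$ relative to its boundary. Its basis consists of the interior faces. **We grade it by cardinality.** Every interior face meets every $V_j$.

For $J\subseteq\{2,\dots,k\}$, the interior faces with $|F_j|=1$ for all $j\in J$ span a subcomplex $\mathcal C_J$. Put
$$\mathcal Q=\mathcal C\Big/\sum_{j=2}^k\mathcal C_{\{j\}}.$$
Its basis consists of the interior faces with $|F_j|\ge2$ for all $j\ge2$.

Any generic $\xi$ filters these complexes by Lemma 2(2), because passing to a subface can only make the last facet containing it later. The graded piece belonging to $\sigma$ is a tensor product over $j$. Its $j$th factor is the chain complex of the Boolean interval $[\sigma_j\setminus R_j,\sigma_j]$, subject to the relevant size restriction. A Boolean interval with more than one element is acyclic, so the factors have the following homology.

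| Restriction | Homology is nonzero exactly when | It is then one-dimensional, in degree |
|---|---|---|
| none | $R_j=\emptyset$ | $d_j+1$ |
| size $1$ | $\#R_j=d_j$ | $1$ |
| size at least $2$, assuming $R_j\ne\emptyset$ | $\#R_j=d_j$ | $2$ |

The next lemma is a combinatorial form of Lefschetz connectivity for complete intersections.

**Lemma 4.** *For $p\ge2k$, we have $H_p(\mathcal Q)=\mathbb Q$ if $p=d+k$, and $H_p(\mathcal Q)=0$ otherwise.*

*Proof.* Exactly one facet has $R=\emptyset$. So the homology of $\mathcal C$ is one-dimensional, in degree $d+k$.

For $J\ne\emptyset$, filter $\mathcal C_J$ using a point adapted to some $j\in J$. A piece with nonzero homology has $R_l=\emptyset$ for every $l\notin J$, which forces $d_l=0$. Every factor then has its homology in degree $1$. Hence $\mathcal C_J$ has homology only in degree $k$.

The $\mathcal C_J$ are spanned by basis elements, and $\mathcal C_I\cap\mathcal C_J=\mathcal C_{I\cup J}$. By Mayer–Vietoris and induction, a sum of $s$ such complexes with nonempty index sets has no homology in degrees at least $k+s$. Taking $s=k-1$ gives $H_p(\mathcal Q)\cong H_p(\mathcal C)$ for $p\ge2k$. ∎

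For a finite complex $X$, put $\chi_t(X)=\sum_{p\ge t}(-1)^{p-t}\dim H_p(X)$. The long exact sequence of $0\to X'\to X\to X''\to0$ gives
$$\chi_t(X')+\chi_t(X'')=\chi_t(X)+\operatorname{rank}\bigl(H_t(X'')\to H_{t-1}(X')\bigr).\tag{7}$$
In particular, $\chi_t$ of a filtered complex is at most the sum of $\chi_t$ over its graded pieces.

Filter $\mathcal Q$ using our $1$-adapted point. A piece with $d_l=0$ for some $l\ge2$ is zero. By the table, the pieces with nonzero homology are exactly those of the critical facets. A facet of index $m$ contributes one dimension in degree $d+2k-1-m$.

For $k\le i\le d$, take $t=d+2k-i$. Lemma 4 gives
$$\sum_{m<i}(-1)^{i-1-m}c_m\ \ge\ \chi_t(\mathcal Q)=(-1)^{k+i}.\tag{8}$$
Together with (6), this proves Theorem A for $i\ge k$.

### Step 4. The entries with $i<k$

Let $A(s,i)$, for $1\le i\le s$, be the Eulerian numbers. They satisfy
$$A(1,1)=1,\qquad A(s+1,i)=iA(s,i)+(s-i+2)A(s,i-1).$$
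Induction gives $A(s,i)\ge\binom si$ for $2\le i\le s$. The symmetry $A(s,i)=A(s,s+1-i)$ then gives $A(s,i)\ge\binom s{i-1}$ for $1\le i\le s-1$.

We claim that each term $T$ of $L_k$ in (5) satisfies
$$[z^i]H[T]\ge T(1)A(k-1,i).$$
This is clear if $T(1)=0$. Otherwise $a_l=1$ for all $l<k$. Put $T_s=B_{d_k-1,a_k}\prod_{l\le s}B_{d_l,1}$, which lies in $\mathcal H_p$ with $p=\deg T_s\ge s$. The first coefficient of $T_1$ in the binomial basis is $T_1(1)=T(1)$.

By (1), for $1\le a\le p$, the product $B_{p,a}B_{m,1}$ has coefficient at least $a$ at index $a$, and at least $p-a+1$ at index $a+1$. The Eulerian recurrence therefore shows, by induction on $s$, that the $i$th coefficient of $T_s$ is at least $T(1)A(s,i)$. This proves the claim.

The proof of Proposition E gives $L_k(1)=M_0(\mathbf 1)\ge\binom dk$. Also $c_m=0$ for $m<k-1$. Thus (6) yields
$$h_i^*(\mathbf P)\ge\binom dkA(k-1,i)>0\qquad(1\le i\le k-1).$$

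It remains to prove the main inequality for $i\le k-2$. If $k<d$, then
$$\binom di=\binom dk\frac{\binom ki}{\binom{d-i}{k-i}}\le\binom dk\binom{k-1}{i-1}\frac{k}{i(k-i+1)}\le\binom dkA(k-1,i).$$
If $k=d$, then (3) shows that $\mathrm{ME}_{\mathbf P}(n)=\mathrm{DMV}(\mathbf P)\,n^d$. Hence $h_i^*\ge A(d,i)\ge\binom di$ for $i\ge2$. ∎

## 5. Proof of Theorem B

Relabel so that $P_2$ has an interior lattice point, and let $w\in V_2$ be the corresponding vector. By Theorem A, it suffices to treat a fixed $i$ with $k<i\le d$. Put $t=d+2k-i$. We construct $K$ and $\xi$ for which (8) is strict.

**The triangulation.** Choose a linearly independent set $\tau\subseteq V$ with
$$|\tau_1|=d-i+2,\qquad\tau_2=\{w\},\qquad|\tau_l|=2\quad(l\ge3).$$
This requires $d-i+k-1<d$ independent edge directions, which can be chosen greedily. Note that $|\tau|=t-1$.

The set $V'=\tau\cup V_2$ spans $\mathbb R^{d+k}$. Since $w$ is a strictly positive combination of all elements of $V_2$, the vector $\sum_{v\in\tau}v$ lies in the interior of $\operatorname{cone}(V')$.

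Triangulate $V'$ using height zero on $\tau$ and generic positive heights elsewhere, and extend to $K$. Then $\tau$ is an interior face. Every face containing $\tau$ lies in $V'$, and so is obtained from $\tau$ by adding elements of $V_2$.

**The shelling.** Choose a $1$-adapted $\xi$ so close to the barycenter of $\tau_1$ that $\tau_1\subseteq\sigma\setminus R(\sigma)$ for every facet $\sigma\supseteq\tau_1$.

Let $\mathcal Q'\subseteq\mathcal Q$ be the subcomplex spanned by the faces not containing $\tau_1$, and put $\mathcal Q''=\mathcal Q/\mathcal Q'$. By our choice of $\xi$, each graded piece of $\mathcal Q$ belongs entirely to $\mathcal Q'$ or entirely to $\mathcal Q''$. Since $H_t(\mathcal Q)=0$, equation (7) gives
$$\sum_{m<i}(-1)^{i-1-m}c_m\ \ge\ \chi_t(\mathcal Q')+\chi_t(\mathcal Q'')=(-1)^{k+i}+\dim H_t(\mathcal Q'').$$

**A nonzero homology class.** The complex $\mathcal Q''$ vanishes below degree $|\tau_1|+2(k-1)=t$. Consider the functional on $\mathcal C_t$ that sends a chain to the coefficient of $\tau$ in its boundary.

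This functional vanishes on boundaries. It is nonzero precisely on the faces $\tau\cup\{v\}$. Such faces exist because $\tau$ is not a facet. They are all basis elements of $\mathcal Q''$, because they are interior and $v\in V_2$. So the functional induces a nonzero functional on $H_t(\mathcal Q'')$.

Thus $\dim H_t(\mathcal Q'')\ge1$, and (6) completes the proof. ∎

The hypothesis $k\ge2$ is necessary. For $d\ge3$, the simplex $\operatorname{conv}(\mathbf e_1,\dots,\mathbf e_d,-\sum\mathbf e_j)$ has an interior lattice point, but its mixed $h_2^*$ is $1-\binom d2<0$.

## 6. Proof of Theorem D

### An order on polynomials

Let $\Phi$ be the linear map sending $\binom nj$ to $x^j$. If $f$ has degree $p$, then
$$(1-z)^{p+1}\sum_{n\ge0}f(n)z^n=(1-z)^p\,(\Phi f)\Bigl(\frac z{1-z}\Bigr).\tag{9}$$

Call $f$ *admissible* if its leading coefficient is positive and all roots of $\Phi f$ lie in $[-1,0]$. Denote these roots by $\rho_1(f)\le\dots\le\rho_p(f)$. In that case, (9) is a positive multiple of $\prod_j((1+\rho_j)z-\rho_j)$, so it is real-rooted with nonnegative coefficients. It therefore suffices to show that $\mathrm{ME}_{\mathbf P}(rn)$ is admissible or zero.

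For admissible polynomials of equal degree, write $f\preceq g$ if $\rho_j(f)\le\rho_j(g)$ for all $j$. We use three facts.

**(a)** *Products of admissible polynomials are admissible. If $f\preceq g$ and $u$ is admissible, then $fu\preceq gu$.*

The first statement is Wagner's theorem on diamond products [W]. Brändén [Br] proved that, for admissible $u$, the map $\Phi f\mapsto\Phi(fu)$ preserves real-rootedness and interlacing. It preserves the direction of interlacing because the sum of the roots of $\Phi(fu)$ is an increasing affine function of that of $\Phi f$. To obtain the second statement, move the roots of $\Phi f$ to those of $\Phi g$ one at a time, starting with the largest. Consecutive polynomials in this process interlace.

**(b)** *Let $f$ be admissible. Let $\theta$ range over $[0,1]$, or over $[-1,1]$ if $f(0)=0$. Then $(n+\theta)f$ is admissible, and it decreases in the order $\preceq$ as $\theta$ increases.*

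Indeed, with $F=\Phi f$, we have $\Phi((n+\theta)f)=x(1+x)F'+(x+\theta)F$. Hence
$$\frac{\Phi((n+\theta)f)}{x(1+x)F}=\frac\theta x+\frac{1-\theta}{1+x}+\sum_j\frac1{x-\rho_j(f)}.$$
For $\theta$ in the interior of its range, all residues are positive. So there is one zero between each pair of consecutive poles, and it moves left as $\theta$ increases. The remaining roots are the repeated roots of $x(1+x)F$, which do not move. The endpoint values of $\theta$ follow by continuity.

**(c)** *If $f$ is admissible and $f(0)=0$, then $f^+(n)=f(n+1)$ is admissible, and $\rho_{j+1}(f^+)=\rho_j(f)$ for $j<\deg f$.*

This follows from $\Phi f^+=\frac{1+x}{x}\Phi f$.

### A single factor

Fix $1\le p\le r-1$. For $-1\le a\le p$, put
$$b_{p,a}(n)=B_{p,a}(rn)=\frac1{p!}\prod_{s=1-a}^{p-a}(rn+s).$$
Changing one linear factor at a time and using (b), we see that these polynomials are admissible and that
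$$b_{p,p}^+\preceq b_{p,-1}\preceq b_{p,0}\preceq b_{p,1}\preceq\dots\preceq b_{p,p}.\tag{10}$$
To handle the factor $b_{p,0}-1$ arising from (3), we need a Turán-type inequality.

**Lemma 5.** *On $[-1,0]$, we have $(\Phi b_{p,0})^2-(\Phi b_{p,-1})(\Phi b_{p,1})\ge1$.*

*Proof.* Fix $z=-y<0$. For $m\ge0$ and $s\in\mathbb Z$, define
$$S^m_s=\sum_{n\in\mathbb Z}z^n\,[u^{rn+s}](1+u+\dots+u^{r-1})^m.$$
Put $v_m(s)=(S^m_s,S^m_{s-1})$ and $D_m(s,t)=\det(v_m(s),v_m(t))$. For $f=b_{p,a}$, expression (9) equals $S^{p+1}_{-a}$. By continuity at the endpoints, it suffices to prove
$$D_{p+1}(0,1)\ge(1+y)^{2p}.$$

We have $v_m(s-r)=zv_m(s)$ and $v_{m+1}(s)=\sum_{s-r<a\le s}v_m(a)$. For $s<t<s+r$, set
$$X=\sum_{t-r<a\le s}v_m(a),\qquad Y=\sum_{s<b\le t}v_m(b).$$
Then
$$D_{m+1}(s,t)=\det(X+zY,\,X+Y)=(1+y)\sum_{t-r<a\le s<b\le t}D_m(a,b).\tag{11}$$

For $a<b<a+r$, the determinant $D_0(a,b)$ is zero or of one of the forms $z^{2n}$ and $-z^{2n-1}$. It is therefore nonnegative. By (11), the same holds for every $D_m(a,b)$ with $a<b<a+r$.

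For $r\ge3$, take $t=s+1$ in (11) and keep only the terms $a=s$ and $a=s+2-r$. This gives
$$D_{m+1}(s,s+1)\ge(1+y)\bigl(D_m(s,s+1)+yD_m(s+1,s+2)\bigr).\tag{12}$$

Finally, $S_s^2=(s+1)+(r-1-s)z$ for $-1\le s\le r-1$. Hence $D_2(s,s+1)=(1+y)^2$ for $0\le s\le r-2$. This settles $p=1$. For $p\ge2$, we have $r\ge3$, and we apply (12) a total of $p-1$ times, using $p-1\le r-2$. ∎

**Lemma 6.** *The polynomial $b_{p,0}-1$ is admissible, and $b_{p,-1}\preceq b_{p,0}-1\preceq b_{p,1}$.*

*Proof.* By (10) and (c), the intervals $I_j=[\rho_j(b_{p,-1}),\rho_j(b_{p,1})]$ occur in increasing order and have disjoint interiors. Also, $I_j$ contains $\rho_j(b_{p,0})$.

By Lemma 5, $|\Phi b_{p,0}|\ge1$ at both endpoints of each $I_j$. Thus $\Phi b_{p,0}$ has exactly one root in each $I_j$, this root is simple, and the values at the two endpoints have opposite signs. For $0<c<1$, the polynomial $\Phi b_{p,0}-c$ therefore has a root in the interior of every $I_j$. Let $c\to1$. ∎

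### A common interlacer

Put $e=d-k+1$, so that $r\ge e+1$. Every mixed facet has $1\le d_j\le e$. By (3), $\mathrm{ME}_{\mathbf P}(rn)$ is a sum of products $T=\prod_j\widetilde B_{d_j,a_j}(rn)$. By (a), (10) and Lemma 6, each $T$ is admissible and
$$T_{\rm lo}:=\prod_jb_{d_j,-1}\ \preceq\ T\ \preceq\ \prod_jb_{d_j,d_j}=:T_{\rm hi}.$$

We compare all these products with the single admissible polynomial
$$G(n)=(rn+2)^{k-1}\prod_{s=2}^{e+1}(rn+s).$$
Let $\Sigma$ be the multiset union of the sets $\{1,\dots,d_j-1\}$. It has $e-1$ elements, and its $s$th smallest element is at most $s$. Up to positive constants,
$$T_{\rm lo}=(rn+2)^k\prod_{s\in\Sigma}(rn+2+s),\qquad 
T_{\rm hi}^+=(rn+r)^k\prod_{s\in\Sigma}(rn+r-s).$$
Comparing linear factors by (b), and using $r\ge e+1$, gives $T_{\rm hi}^+\preceq G\preceq T_{\rm lo}$. By (c),
$$\rho_j(G)\le\rho_j(T)\le\rho_{j+1}(G)\qquad(1\le j\le d),$$
where $\rho_{d+1}(G):=0$.

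So all the polynomials $\Phi T$ have positive leading coefficient and have their $j$th root in the same $j$th interval. By the standard common-interlacer lemma, any nonempty sum of them has this property too. Hence $\mathrm{ME}_{\mathbf P}(rn)$ is admissible or zero. Log-concavity and unimodality follow from Newton's inequalities.

### Sharpness

Let $P_1$ be the standard $e$-simplex. Let $P_2,\dots,P_k$ be segments of length $N$ along the remaining coordinate axes. Then
$$\mathrm{ME}_{\mathbf P}(n)=(Nn)^{k-1}\Bigl(\binom{n+e}{e}-1\Bigr).$$
If $d-k$ is odd, then $e$ is even, and for $1\le r\le e$ we get
$$h_d^*(r\mathbf P)=(-1)^d\,\mathrm{ME}_{\mathbf P}(-r)=-(Nr)^{k-1}<0.$$
This completes the proof of Theorem D. ∎

For $k\ge2$, letting $N\to\infty$ in this example shows that the dimension hypotheses in Theorems A and C cannot be dropped. Without them, mixed $h^*$-vectors are neither bounded below nor monotone.
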